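\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm, amsfonts, fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ffi}{\varphi}

\DeclareMathOperator{\seg}{Seg}
\DeclareMathOperator{\spn}{Span}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Segre's Regularity Bound for Curvilinear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

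\begin{abstract}
Hermite interpolation along arcs leads to the problem of bounding the Castelnuovo-Mumford regularity of a non-reduced zero-dimensional scheme by the degrees of its linear sections. A sharp bound of this kind, Segre's bound, is known for reduced schemes and for schemes in linearly general position. It is proved here for every curvilinear scheme, in any characteristic and in any position, along with a lower bound for the entire Hilbert function. A second estimate gives Segre's bound for all zero-dimensional schemes outside one boundary case. The main tool is an extension of Mann's $\alpha + \beta$ theorem from sets of integers to subspaces of an algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix distinct points $P_1,\ldots,P_s$ of $\PP^n$, a smooth arc through each of them, and positive integers $m_1,\ldots,m_s$. Suppose one wants to find a polynomial whose restriction to the $i$-th arc has prescribed Taylor coefficients of order less than $m_i$ at $P_i$. These conditions are encoded by a zero-dimensional subscheme $X \subset \PP^n$ whose local rings are of the form $K[t]/(t^{m_i})$. Such a scheme is called \emph{curvilinear}. Finite sets of points and effective divisors on smooth curves are examples. For any zero-dimensional scheme $X$, the corresponding interpolation problem can always be solved in degree $d$ precisely if the Hilbert function of $X$ satisfies $h_X (d) = \deg X$. The smallest such $d$ is the \emph{regularity index} $r(X)$.

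A subscheme of degree $w$ on a rational normal curve of degree $k$ has regularity index $\lceil (w-1)/k \rceil$. This suggests considering the numbers
\[
\rho (X) := \max \left \{ \frac{\deg (X \cap L) - 1}{\dim L} \; \Big | \; L \subseteq \PP^n \text{ linear}, \ \dim L \ge 1 \right \} \quad \text{and} \quad \seg X := \lceil \rho (X) \rceil ,
\]
and asking whether $r(X) \le \seg X$. One refers to $\seg X$ as the \emph{Segre bound}, after the work of B.~Segre \cite{S} on points in the plane. The inequality is known
\begin{itemize}
\item if $X$ is in linearly general position, by Eisenbud and Harris \cite{EH}, who extended a classical lemma of Castelnuovo from points to schemes,
\item if $\deg X \le 2 \seg X + 1$, and so for all subschemes of $\PP^2$ (see \cite[Lemma 34]{BGI}), \; and
\item if $X$ is reduced, by Nagel and Trok \cite{NT}, the case of quadrics being due to Eisenbud and Koh \cite{EK}.
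\end{itemize}
Nagel and Trok also prove a version for fat points, conjectured by Trung and by Fatabbi and Lorenzini, in which $\deg (X \cap L)$ is replaced by a sum of multiplicities. For other non-reduced schemes in special position, the best general estimate we know of is
\begin{equation}
   \label{eq:LP}
r(X) \le \left \lceil \frac{\deg X - n - 1}{t} \right \rceil + 1,
\end{equation}
where $X$ spans $\PP^n$ and $t$ is the least integer such that $X$ has a $(t+2)$-secant $t$-plane (see \cite{LP}). A single trisecant line turns it into $r(X) \le \deg X - n$. The proof in the reduced case rests on Edmonds' matroid partition theorem \cite{E}, which splits a set of points into independent subsets. An arc cannot be split in this way, as its subschemes form a chain.

In this paper we prove that $r(X) \le \seg X$ for every curvilinear scheme $X$. More precisely, we show in Theorem~\ref{thm:Segre curvilinear} that, for all $j \ge 1$,
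\begin{equation}
   \label{eq:intro Hilbert}
h_X (j) \ge \min \left \{ \deg X, \; 1 + j \cdot \frac{\deg X - 1}{\rho (X)} \right \}.
\end{equation}
Since the Castelnuovo-Mumford regularity of $X$ is $\reg (X) = r(X) + 1$, the ideal of $X$ is generated in degrees at most $\seg X + 1$. The bound is attained in many cases (see Corollary~\ref{cor:sharpness}), and it can be smaller than \eqref{eq:LP} by a factor close to $n$ (see Example~\ref{exa:arc}).

For a single arc that is parametrized by monomials, the inequality $r(X) \le \seg X$ is a theorem of additive number theory. It says that a set of integers which contains zero and has Schnirelmann density at least $1/d$ is a basis of order $d$. This is due to Khinchin \cite{Kh} and is contained in Mann's $\alpha + \beta$ theorem \cite{M42}. Accordingly, we derive \eqref{eq:intro Hilbert} from a version of Mann's theorem for products of linear subspaces. Its proof is self-contained and uses only linear algebra.

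If $X$ is not curvilinear, then \eqref{eq:intro Hilbert} can fail (see Example~\ref{exa:failure}). However, a slightly weaker inequality is true for every zero-dimensional scheme (see Proposition~\ref{prop:general}). It gives $r(X) \le \seg X$ unless $\seg X \ge 3$ and $\deg (X \cap L) = \seg X \cdot \dim L + 1$ for some positive-dimensional linear subspace $L$ that does not contain $X$ (see Theorem~\ref{thm:Segre general}). In particular, Segre's bound holds whenever $\rho (X)$ is not an integer. For schemes that are not curvilinear, we have not been able to settle the remaining boundary case.

The paper is organized as follows. The linear version of Mann's theorem is proved in Section 2. Section 3 provides a substitute for it that is valid in every finite-dimensional algebra. Both sections are purely algebraic. In Section 4 the first result is applied to curvilinear schemes. Arbitrary zero-dimensional schemes are treated in Section 5, where we also discuss to what extent the estimates are optimal.


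\section{Products of Subspaces}

The purpose of this section is to prove the inequality on which our results for curvilinear schemes are based. We begin by fixing terminology.

Throughout, $K$ is an algebraically closed field of arbitrary characteristic. By an \emph{algebra} we mean a non-zero finite-dimensional commutative $K$-algebra. A \emph{quotient} of an algebra $A$ is an algebra $B = A/I$. It is \emph{proper} if $I \neq 0$. The image of a subspace $V \subseteq A$ in $B$ is denoted by $V_B$. If $U$ and $V$ are subspaces of $A$, then $UV$ is the span of the products $uv$ with $u \in U$ and $v \in V$. Thus, $(UV)_B = U_B V_B$. An algebra is \emph{curvilinear} if it is a product of algebras of the form $K[t]/(t^m)$. The only property of such an algebra we will use is that it has finitely many ideals.

\begin{define}
   \label{def:density}
Let $A$ be an algebra with $\dim A \ge 2$, and let $V \subseteq A$ be a subspace that contains a unit. The \emph{density} of $V$ is
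\[
\sigma (V) = \min \left \{ \frac{\dim V_B - 1}{\dim B - 1} \; \Big | \; B \text{ a quotient of } A \text{ with } \dim B \ge 2 \right \}.
\]
\end{define}

Note that $0 \le \sigma (V) \le 1$ and that $\dim V_B - 1 \ge \sigma (V) (\dim B - 1)$ for every quotient $B$, including the one-dimensional ones.

\begin{theorem}
   \label{thm:linear Mann}
Let $A$ be a curvilinear algebra, let $U, V \subseteq A$ be subspaces each of which contains a unit, and let $\gamma$ be a real number with $0 \le \gamma \le 1$. Assume
\[
(\dim U_B - 1) + (\dim V_B - 1) \ge \gamma \cdot (\dim B - 1)
\]
for each quotient $B$ of $A$. Then, for a general pair $(u, v) \in U \times V$, the subspace $W = vU + uV$ of $UV$ satisfies
\[
\dim W_B - 1 \ge \gamma \cdot (\dim B - 1)
\]
for each quotient $B$ of $A$.
\end{theorem}

We prepare the proof with three statements, none of which requires $A$ to be curvilinear. The first is a standard fact on spaces of matrices that goes back to Flanders \cite{Fl}.

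\begin{lemma}
   \label{lem:max rank}
Let $\mathcal{L}$ be a vector space of linear maps between two finite-dimensional $K$-vector spaces, and let $\ffi \in \mathcal{L}$ be a map whose rank is maximal in $\mathcal{L}$. Then $\psi (\ker \ffi) \subseteq \im \ffi$ for every $\psi \in \mathcal{L}$.
\end{lemma}

\begin{proof}
Choose $e_1,\ldots,e_k$ such that $\ffi (e_1),\ldots,\ffi (e_k)$ is a basis of $\im \ffi$. Suppose $\ffi (x) = 0$ and $\psi (x) \notin \im \ffi$. The vectors
\[
(\ffi + c \psi) (e_1), \ \ldots, \ (\ffi + c \psi) (e_k), \ \psi (x)
\]
are linearly independent for $c = 0$, and hence for some $c \neq 0$ in $K$. Since $\psi (x) = (\ffi + c \psi) (x/c)$, the map $\ffi + c \psi$ has rank greater than $k$, a contradiction.
\end{proof}

The expected dimension of $vU + uV$ is $\dim U + \dim V - 1$, as both summands contain $uv$. The next result shows that any further drop is caused by a stabilizer.

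\begin{proposition}
   \label{prop:stabilizer}
Let $U, V$ be subspaces of an algebra $A$. Let $u \in U$ and $v \in V$ be units such that $W = vU + uV$ has the largest dimension among the spaces $v' U + u' V$ with $(u', v') \in U \times V$. If
\[
\dim W < \dim U + \dim V - 1,
\]
then there is an element $h \in A$ that is neither zero nor a unit and satisfies $h W \subseteq W$.
\end{proposition}

\begin{proof}
Set $H = u^{-1} U \cap v^{-1} V$. Then $vU \cap uV = uv H$, and so the assumption gives $\dim H \ge 2$. Choose $h \in H$ that is not a scalar. Since $1 \in H$, we may subtract from $h$ an eigenvalue of the multiplication by $h$ on $A$. Thus, we may assume that $h$ is neither zero nor a unit.

For $(u', v') \in U \times V$, consider the map
\[
\ffi_{u', v'} : U \oplus V \to A, \quad (x, y) \mapsto v' x + u' y.
\]
These maps form a vector space, in which $\ffi_{u, v}$ has maximal rank. The image of $\ffi_{u, v}$ is $W$. By the definition of $H$, the pair $(uh, -vh)$ is in $U \oplus V$, and it lies in the kernel of $\ffi_{u, v}$. Applying Lemma~\ref{lem:max rank} with $\psi = \ffi_{0, v'}$ and with $\psi = \ffi_{u', 0}$, we get
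\[
h u v' \in W \quad \text{and} \quad h v u' \in W \quad \text{ for all } u' \in U, \ v' \in V.
\]
This says that $hW \subseteq W$.
\end{proof}

A stabilizer allows us to pass to two smaller algebras. Geometrically, they correspond to the hypersurface section defined by $h$ and to its residual scheme.

\begin{lemma}
   \label{lem:residual}
Let $W$ be a subspace of an algebra $A$, and assume $hW \subseteq W$ for some $h \in A$ that is neither zero nor a unit. Then $A' = A/hA$ and $A'' = A/(0 : h)$ are proper quotients of $A$, and one has
\[
\dim A = \dim A' + \dim A'' \quad \text{and} \quad \dim W \ge \dim W_{A'} + \dim W_{A''}.
\]
\end{lemma}

\begin{proof}
Multiplication by $h$ induces an isomorphism $A'' \to hA$ that maps $W_{A''}$ onto $hW$. Since $0 \neq hA \neq A$, this gives the assertions about $A'$ and $A''$. Moreover, $hW$ is contained in $W \cap hA$, which is the kernel of the surjection $W \to W_{A'}$. The inequality follows.
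\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear Mann}]
For each quotient $B$ of $A$, the pairs $(u, v) \in U \times V$ for which $\dim (vU + uV)_B$ is maximal form a non-empty Zariski open set. So do the pairs of units. As $A$ has only finitely many quotients, the intersection of all these sets is open and non-empty. Fix a pair $(u, v)$ in it, and put $W = vU + uV$. Then Proposition~\ref{prop:stabilizer} is applicable to the images of $U, V, u, v$ in every quotient $B$.

We show $\dim W_B \ge 1 + \gamma (\dim B - 1)$ by induction on $\dim B$. If $\dim W_B \ge \dim U_B + \dim V_B - 1$, which is the case if $\dim B = 1$, then this is true by assumption. Otherwise, Proposition~\ref{prop:stabilizer} and Lemma~\ref{lem:residual} provide proper quotients $B'$ and $B''$ of $B$ with $\dim B = \dim B' + \dim B''$ and $\dim W_B \ge \dim W_{B'} + \dim W_{B''}$. Using the induction hypothesis and $\gamma \le 1$, we obtain
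\[
\dim W_B \ge 2 + \gamma (\dim B - 2) \ge 1 + \gamma (\dim B - 1),
\]
as desired.
\end{proof}

\begin{corollary}
   \label{cor:alpha beta}
Let $A$ be a curvilinear algebra with $\dim A \ge 2$. If each of the subspaces $V_1,\ldots,V_k$ of $A$ contains a unit, then
\[
\sigma (V_1 \cdots V_k) \ge \min \{1, \; \sigma (V_1) + \cdots + \sigma (V_k) \}.
\]
\end{corollary}

\begin{proof}
If $k = 2$, apply Theorem~\ref{thm:linear Mann} with $\gamma = \min \{1, \sigma (V_1) + \sigma (V_2)\}$. The general case follows by induction on $k$.
\end{proof}

\begin{remark}
   \label{rem:Mann}
(i) Let $E, F \subseteq \N_0$ be sets that contain zero. In $A = K[t]/(t^{N+1})$, let $U$ and $V$ be spanned by the powers of $t$ with exponents in $E$ and $F$, respectively. Then $UV$ corresponds to the sumset $E + F$, and
\[
\sigma (U) = \min_{1 \le m \le N} \frac{|E \cap \{1,\ldots,m\}|}{m}.
\]
As $N$ grows, this number tends to the Schnirelmann density of $E$. Hence Corollary~\ref{cor:alpha beta} contains Mann's theorem \cite{M42}.

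(ii) The alternative between growth and a stabilizer is the theme of Kneser's addition theorem. Linear versions of it are due to Hou, Leung, and Xiang \cite{HLX} for field extensions, to Mirandola and Z\'emor \cite{MZ} for the algebra $K^m$, and to Beck and Lecouvey \cite{BL} for algebras with finitely many subalgebras. The last condition fails for $K[t]/(t^m)$ if $m \ge 4$. Proposition~\ref{prop:stabilizer} differs from these results in that it concerns the subspace $vU + uV$ instead of $UV$. If $A = \mathbb{C}^m$, this is a tangent space of the Hadamard product of $U$ and $V$, whose dimension was determined by Bernstein \cite{Ber}.
\end{remark}


\section{Growth in Modules}

If an algebra has infinitely many ideals, then the quotients produced by Lemma~\ref{lem:residual} may move with the pair $(u, v)$, and the above induction breaks down. In this section we prove an estimate for arbitrary algebras by a different method. The price is that, for one of the two factors, the denominator $\dim B - 1$ in Definition~\ref{def:density} is replaced by $\dim B$. For sets of integers, inequalities of this shape are due to Besicovitch \cite{Bes} and Mann \cite{M51}, and for sets of lattice points to Kvarda \cite{Kv}.

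\begin{theorem}
   \label{thm:linear Besicovitch}
Let $A$ be an algebra with $\dim A \ge 2$, and let $U, V \subseteq A$ be subspaces that contain $1$. Assume that $\sigma (U) > 0$ and that, for some real number $c$ with $0 < c \le \frac{1}{2}$, one has
\[
\dim V_B - 1 \ge c \cdot \dim B
\]
for each proper quotient $B$ of $A$ with $\dim B \ge 2$. Then $\sigma (UV) \ge \min \{1, \; \sigma (U) + c\}$.
\end{theorem}

We will deduce this from a statement on modules. All modules are finite-dimensional. The dual space $M^*$ of an $A$-module $M$ is an $A$-module via $(a \lambda) (x) = \lambda (ax)$. For a subspace $S$ of $M$ or $M^*$, we write $S^{\perp}$ for its annihilator in the dual space. The following lemma of Hopf is well known (see, e.g., \cite[Chapter III]{ACGH}).

\begin{lemma}
   \label{lem:Hopf}
Let $\beta : S \times T \to E$ be a bilinear map of non-zero finite-dimensional $K$-vector spaces such that $\beta (x, \lambda) \neq 0$ whenever $x \neq 0$ and $\lambda \neq 0$. Then $\dim E \ge \dim S + \dim T - 1$.
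\end{lemma}

\begin{proof}
The kernel of $S \otimes T \to E$ defines a linear subspace of $\PP (S \otimes T)$ of codimension at most $\dim E$. It misses the Segre variety, which has dimension $\dim S + \dim T - 2$.
\end{proof}

\begin{proposition}
   \label{prop:growth}
Let $V$ be a subspace of an algebra $A$ with $1 \in V$, and let $0 < c \le \frac{1}{2}$. Assume $\dim V_B - 1 \ge c \cdot \dim B$ for each quotient $B$ of $A$ with $\dim B \ge 2$. If a subspace $S$ generates an $A$-module $M$, and $VS$ contains no non-zero submodule of $M$, then
\[
\dim VS \ge \dim S + c \cdot \dim M.
\]
\end{proposition}

\begin{proof}
Call $(M, S, T)$ a \emph{triple} if $S \subseteq M$ and $T \subseteq M^*$ are subspaces that generate the modules $M$ and $M^*$, respectively, and $T$ vanishes on $VS$. In this case $(M^*, T, S)$ is a triple as well. In the situation of the statement, $T = (VS)^{\perp}$ gives a triple because $(AT)^{\perp}$ is a submodule contained in $VS$. Thus, it suffices to show that every triple satisfies
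\begin{equation}
   \label{eq:triple}
\dim S + \dim T \le (1 - c) \dim M.
\end{equation}
Suppose this is false, and choose a counterexample such that $m = \dim M$ is minimal. Put $s = \dim S$ and $t = \dim T$. Then $m, s, t$ are positive. By duality, we may assume $s \le t$.
\smallskip

\noindent
\emph{Claim 1:} If $x \in S$ and $\lambda \in T$ are not zero, then $\lambda (Ax) \neq 0$.
\smallskip

Assume to the contrary that $T_2 = T \cap (Ax)^{\perp}$ is not zero. Set
\[
M_2 = (A T_2)^{\perp}, \quad S_1 = S \cap M_2, \quad \text{and} \quad M_1 = A S_1.
\]
Then $0 \neq Ax \subseteq M_1 \subseteq M_2 \neq M$, which implies $T \cap M_1^{\perp} = T_2$. Hence $(M_1, S_1, T/T_2)$ and $(M/M_2, S/S_1, T_2)$ are triples whose modules have dimension less than $m$. Adding Inequality~\eqref{eq:triple} for these two, we get
\[
s + t \le (1-c) (\dim M_1 + m - \dim M_2) \le (1-c) m.
\]
This contradiction proves Claim 1.
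\smallskip

\noindent
\emph{Claim 2:} If $v \in V$ annihilates a non-zero element of $S$, then $vM = 0$.
\smallskip

Assume that $e = \dim vM = \dim v M^*$ is positive. Put $S_1 = \{x \in S \; | \; vx = 0\}$ and $M_1 = A S_1$. As $v$ annihilates $M_1$, we have $\dim M_1 \le m - e$. By Claim 1, the restriction map $T \to M_1^*$ is injective, so $(M_1, S_1, T)$ is a triple. The minimality of $m$ gives $\dim S_1 + t \le (1-c)(m - e)$. Subtracting this from $s + t > (1-c) m$, we obtain
\begin{equation}
   \label{eq:more than half}
\dim vS = s - \dim S_1 > (1-c) e \ge \frac{e}{2}.
\end{equation}
The pairing $vM \times vM^* \to K, \ (vx, v \lambda) \mapsto \lambda (vx)$, is well-defined and perfect. Since $T$ vanishes on $VS$, the subspaces $vS$ and $vT$ are orthogonal under it. Therefore,
\[
\dim vT \le e - \dim vS < \frac{e}{2} < \dim vS \le s \le t.
\]
In particular, $v$ annihilates a non-zero element of $T$. The derivation of \eqref{eq:more than half} did not use $s \le t$, so it now applies to the dual triple and gives $\dim vT > \frac{e}{2}$. This is a contradiction, and Claim 2 is shown.
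\smallskip

Set $B = A/\Ann (M)$ and $k = \dim V_B - 1$. Choose a non-zero $x \in S$ such that $\dim Ax$ is minimal. Then $S \cap Ax = Kx$. Indeed, let $ax \in S$, and let $\mu$ be an eigenvalue of $a$ on $Ax$. The element $(a - \mu) x$ of $S$ generates a proper submodule of $Ax$, so it is zero. By Claim 2, we have $\dim Vx = k + 1$. It follows that $S + Vx$ has dimension $s + k$. As $T$ vanishes on this space, we conclude
\begin{equation}
   \label{eq:k small}
k \le m - s - t.
\end{equation}

Finally, assign to $(y, \lambda) \in S \times T$ the functional $b \mapsto \lambda (by)$ on $B$. It vanishes on $V_B$, and by Claim 1 it is not zero if $y$ and $\lambda$ are not zero. Thus, Lemma~\ref{lem:Hopf} yields $s + t \le \dim B - k$. In particular, $\dim B \ge 2$, and so $c \dim B \le k$ by assumption. Combining these facts with \eqref{eq:k small}, we get
\[
c (s + t) \le c \dim B - c k \le (1-c) k \le (1-c) (m - s - t).
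\]
This is equivalent to $s + t \le (1-c) m$, contrary to the choice of our triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear Besicovitch}]
Passing to a quotient of dimension at least two preserves the assumption on $V$ and does not decrease $\sigma (U)$. Hence it is enough to show
\[
\dim UV - 1 \ge \min \{1, \; \sigma (U) + c \} \cdot (\dim A - 1).
\]
Let $\mm$ be a maximal ideal of $A$, and put $S = U \cap \mm$, so that $U = K \oplus S$. The image of $U$ in $A/AS$ is one-dimensional. Since $\sigma (U) > 0$, this forces $AS = \mm$. Let $I$ be the largest ideal of $A$ that is contained in $VS$. Set $M = \mm/I$, and denote by $\bar{S}$ the image of $S$ in $M$. Then
\[
\dim \bar{S} = \dim U_{A/I} - 1 \ge \sigma (U) \cdot \dim M.
\]
As $A$ is Artinian, the annihilator of $\mm$ is not zero. Thus, $M$ is a module over the proper quotient $A/\Ann (\mm)$, which satisfies the assumption of Proposition~\ref{prop:growth}. Furthermore, $\bar{S}$ generates $M$, and $V \bar{S} = VS/I$ contains no non-zero submodule by the choice of $I$. We obtain
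\[
\dim VS = \dim I + \dim V \bar{S} \ge \dim I + (\sigma (U) + c) \dim M \ge \min \{1, \; \sigma (U) + c \} \cdot \dim \mm.
\]
Since $UV$ contains both $1$ and $VS \subseteq \mm$, the claim follows.
\end{proof}


\section{Curvilinear Subschemes}

We now turn to projective space and prove Segre's bound for curvilinear schemes. First, we express the invariants of the introduction in terms of densities.

Let $X \subset \PP^n$ be any zero-dimensional subscheme with $\deg X \ge 2$. (For a single reduced point one has $r(X) = \seg X = 0$.) Choose coordinates such that $x_0$ does not vanish at any point of $X$. Let $A = H^0 (X, \mathcal{O}_X)$ be the affine coordinate ring of $X$, and let $V \subseteq A$ be the span of $1, x_1/x_0,\ldots,x_n/x_0$. The quotients $B$ of $A$ are the coordinate rings of the non-empty subschemes $Y$ of $X$, and one has
\begin{equation}
   \label{eq:dictionary}
\dim B = \deg Y, \quad \dim V_B^j = h_Y (j), \quad \text{and} \quad \dim V_B - 1 = \dim \spn (Y),
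\end{equation}
where $\spn (Y)$ is the smallest linear subspace of $\PP^n$ that contains $Y$. Thus, $r(X)$ is the least integer $j$ with $V^j = A$. This also shows $r(Y) \le r(X)$. For $j \ge 1$, set
\[
\sigma_X (j) = \sigma (V^j) = \min \left \{ \frac{h_Y (j) - 1}{\deg Y - 1} \; \Big | \; Y \subseteq X, \ \deg Y \ge 2 \right \}.
\]

\begin{lemma}
   \label{lem:rho and sigma}
For each zero-dimensional scheme $X \subset \PP^n$ with $\deg X \ge 2$, one has $\sigma_X (1) = 1/\rho (X)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dictionary}, the number $1/\sigma_X (1)$ is the maximum of $(\deg Y - 1)/\dim \spn (Y)$ over all subschemes $Y \subseteq X$ of degree at least two. It is at most $\rho (X)$ because $Y \subseteq X \cap \spn (Y)$. Conversely, let $L$ be a subspace at which $\rho (X)$ is attained. Then $Y = X \cap L$ has degree at least two and satisfies $\dim \spn (Y) \le \dim L$. This gives the reverse inequality.
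\end{proof}

For points in uniform position, Castelnuovo's method is based on the inequality $h_X (i + j) \ge \min \{\deg X, \; h_X (i) + h_X (j) - 1\}$. The following version of it needs no assumption on the position of $X$.

\begin{proposition}
   \label{prop:superadditive}
If $X \subset \PP^n$ is a curvilinear scheme with $\deg X \ge 2$, then, for all positive integers $i$ and $j$,
\[
\sigma_X (i + j) \ge \min \{1, \; \sigma_X (i) + \sigma_X (j) \}.
\]
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:alpha beta} to $V^i$ and $V^j$.
\end{proof}

We are ready for our main result.

\begin{theorem}
   \label{thm:Segre curvilinear}
If $X$ is any curvilinear subscheme of $\PP^n$ with $\deg X \ge 2$, then $r(X) \le \seg X$. Moreover, for each integer $j \ge 1$, one has
\[
h_X (j) \ge \min \left \{ \deg X, \; 1 + j \cdot \frac{\deg X - 1}{\rho (X)} \right \}.
\]
\end{theorem}

\begin{proof}
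Lemma~\ref{lem:rho and sigma} and Proposition~\ref{prop:superadditive} give $\sigma_X (j) \ge \min \{1, \; j/\rho (X)\}$. Since $h_X (j) - 1 \ge \sigma_X (j) (\deg X - 1)$, the second assertion follows. For $j = \seg X$, it says $h_X (j) = \deg X$.
\end{proof}

If one knows the Hilbert functions of the subschemes of $X$ in some degree $e > 1$, then the same argument can start in that degree. For reduced schemes, the resulting estimate is due to Nagel and Trok \cite[Section 5]{NT}.

\begin{corollary}
   \label{cor:higher degree}
Let $X \subset \PP^n$ be a curvilinear scheme with $\deg X \ge 2$. Then, for each integer $e \ge 1$,
\[
r(X) \le e \cdot \max \left \{ \left \lceil \frac{\deg Y - 1}{h_Y (e) - 1} \right \rceil \; \Big | \; Y \subseteq X, \ \deg Y \ge 2 \right \}.
\]
\end{corollary}

\begin{proof}
The maximum equals $k = \lceil 1/\sigma_X (e) \rceil$, and Proposition~\ref{prop:superadditive} gives $\sigma_X (ek) = 1$.
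\end{proof}

We end this section by comparing Theorem~\ref{thm:Segre curvilinear} with Estimate~\eqref{eq:LP}.

\begin{example}
   \label{exa:arc}
Fix integers $d, n \ge 2$, and let $f_1,\ldots,f_n \in K[[t]]$ be any power series such that $f_i$ has order $(i-1) d + 1$. Let $X$ be the subscheme of degree $dn + 1$ at $t = 0$ on the arc $(1 : f_1 : \cdots : f_n)$. Its subscheme of degree $m + 1$ spans a linear space of dimension $\lceil m/d \rceil$. Hence $\rho (X) = d$, and Theorem~\ref{thm:Segre curvilinear} gives $r(X) \le d$. This is an equality because the tangent line meets $X$ in degree $d + 1$. In contrast, \eqref{eq:LP} yields only $r(X) \le (d-1) n + 1$.
\end{example}


\section{Arbitrary Zero-dimensional Schemes}

In this section we drop the assumption that $X$ is curvilinear. After deriving Segre's bound outside a boundary case, we discuss the sharpness of our estimates.

For a zero-dimensional scheme $X \subset \PP^n$ with $\deg X \ge 3$, define
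\[
\rho' (X) = \max \left \{ \frac{\deg Y}{\dim \spn (Y)} \; \Big | \; Y \subsetneq X, \ \deg Y \ge 2 \right \}.
\]
Considering a subscheme of degree two, we see that $\rho' (X) \ge 2$. Since $X$ has a subscheme of degree $\deg X - 1$, the description of $\rho (X)$ in the proof of Lemma~\ref{lem:rho and sigma} gives $\rho (X) \le \rho' (X)$.

\begin{proposition}
   \label{prop:general}
If $X$ is any zero-dimensional subscheme of $\PP^n$ with $\deg X \ge 3$, then $r(X) \le \lceil \rho' (X) \rceil$. Moreover, for each integer $j \ge 1$, one has
\[
h_X (j) \ge \min \left \{ \deg X, \; 1 + \left ( \frac{1}{\rho (X)} + \frac{j-1}{\rho' (X)} \right ) (\deg X - 1) \right \}.
\]
\end{proposition}

\begin{proof}
Use the notation of Section 4. By \eqref{eq:dictionary}, the space $V$ satisfies the assumption of Theorem~\ref{thm:linear Besicovitch} with $c = 1/\rho' (X)$. Starting with Lemma~\ref{lem:rho and sigma} and applying this theorem to $U = V, V^2, \ldots$ in turn, we get
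\[
\sigma_X (j) \ge \min \left \{ 1, \; \frac{1}{\rho (X)} + \frac{j-1}{\rho' (X)} \right \}.
\]
This implies the second assertion. The first one follows because $\rho (X) \le \rho' (X)$.
\end{proof}

\begin{theorem}
   \label{thm:Segre general}
Let $X \subset \PP^n$ be a zero-dimensional scheme with $\deg X \ge 2$, and set $d = \seg X$. Then $r(X) \le d$ if one of the following conditions is satisfied:
\begin{itemize}
\item[(a)] $X$ is curvilinear;
\item[(b)] $d \le 2$;
\item[(c)] $\deg (X \cap L) \neq d \cdot \dim L + 1$ for each positive-dimensional linear subspace $L$ that does not contain $X$.
\end{itemize}
In particular, $r(X) \le \seg X$ if $\rho (X)$ is not an integer.
\end{theorem}

\begin{proof}
Case (a) is Theorem~\ref{thm:Segre curvilinear}. It covers all schemes of degree two, so we may assume $\deg X \ge 3$. By the definition of $d$, each positive-dimensional linear subspace $L$ satisfies $\deg (X \cap L) \le d \cdot \dim L + 1$.

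Consider case (b), where we use a standard duality argument. If $d = 1$, then $\deg X \le \dim \spn (X) + 1 = h_X (1)$. Let $d = 2$, and suppose a functional $\lambda \neq 0$ on $A$ vanishes on $V^2$. The radical of the bilinear form $(a, b) \mapsto \lambda (ab)$ is an ideal $I \neq A$. The induced form on $B = A/I$ is non-degenerate, and $V_B$ is isotropic. Thus, the corresponding subscheme $Y$ of $X$ satisfies $\deg Y \ge 2 \dim V_B = 2 \dim \spn (Y) + 2$. This contradicts $d = 2$.

Now assume (c). Let $Y \subsetneq X$ be a subscheme of degree at least two, and put $L = \spn (Y)$. If $L$ contains $X$, then $\deg Y \le \deg X - 1 \le d \cdot \dim L$. Otherwise, $\deg Y \le \deg (X \cap L) \le d \cdot \dim L$ by (c). It follows that $\rho' (X) \le d$, and we conclude by Proposition~\ref{prop:general}.

Finally, if $\rho (X)$ is not an integer, then $\rho (X) < d$, and so (c) is satisfied.
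\end{proof}

We do not know whether $r(X) \le \seg X$ holds if all three conditions fail. In the cases covered by Theorem~\ref{thm:Segre general}, the bound cannot be lowered, as the following analog of the sharpness result in \cite[Section 5]{NT} shows.

\begin{corollary}
   \label{cor:sharpness}
Let $X$ be a scheme that satisfies one of the conditions in Theorem~\ref{thm:Segre general}, and let $L$ be a linear subspace with $\seg X = \left \lceil \frac{\deg (X \cap L) - 1}{\dim L} \right \rceil$. If $X \cap L$ is contained in a rational normal curve of $L$, then $r(X) = \seg X$.
\end{corollary}

\begin{proof}
Set $Y = X \cap L$ and $k = \dim L$. The forms of degree $j$ cut out the complete linear system of degree $jk$ on the curve, so $h_Y (j) = \min \{\deg Y, \; jk + 1\}$. Therefore $\seg X = r(Y) \le r(X) \le \seg X$.
\end{proof}

It is natural to ask whether $\rho' (X)$ can be replaced by $\rho (X)$ in the estimate for the Hilbert function in Proposition~\ref{prop:general}. Our last example shows that it cannot, even for $j = 2$. Thus, the curvilinear hypothesis is needed in Corollary~\ref{cor:alpha beta} and in the second part of Theorem~\ref{thm:Segre curvilinear}.

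\begin{example}
   \label{exa:failure}
We use trivial extensions. Let $D$ be a graded algebra with $D_0 = K$, and let $E$ be a graded $D$-module that lives in positive degrees. Then $D \ltimes E = D \oplus E$ is a graded algebra with $E^2 = 0$. Each of its quotients $Q$, graded or not, is an extension of a quotient $D'$ of $D$ by a quotient module $E'$ of $E$. Let $k + 1$ be the dimension of the image of $D_0 + D_1$ in $D'$, and let $w$ be the dimension of the image of $E_1$ in $E'$. Then the image of $D_0 + D_1 + E_1$ in $Q$ has dimension at least $k + w + 1$. Hence this space has density at least $\frac{4}{9}$, provided that always
\begin{equation}
   \label{eq:four ninths}
\dim D' - 1 + \dim E' \le \tfrac{9}{4} (k + w).
\end{equation}
In order to bound $\dim E'$ in terms of $w$ alone, one may assume that the kernel of $E \to E'$ is generated by a subspace of $E_1$, and so that $E'$ is graded.

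First, take $D$ to be $C = K[y, z]/(yz, y^3, z^3)$, and take $E = O \oplus O$, where $O = (y, z)^2/(y, z)^4$ is formed in $K[y, z]$ and is placed in degrees one and two. The algebra $B = C \ltimes (O \oplus O)$ has Hilbert function $(1, 8, 10)$. One has $\dim D' - 1 \le 2k$ for each of $k = 0, 1, 2$. If $k \le 1$, then a non-zero linear form in $y, z$ annihilates $E'$, and so $\dim E' \le 2w$. Let $k = 2$. Any non-zero space $W$ of binary quadrics satisfies $\dim (yW + zW) \ge \dim W + 1$. It follows that $\dim (yW + zW) \ge \dim W + \lceil \frac{1}{3} \dim W \rceil$ for each $W \subseteq O_1 \oplus O_1$. Applying this to a space of dimension $6 - w$, we get
\[
\dim E' \le 2w + \lfloor w/3 \rfloor \le 2 w + \tfrac{1}{4} (2 + w).
\]
Thus, \eqref{eq:four ninths} is true in all cases, and $\sigma (B_0 + B_1) \ge \frac{4}{9}$.

Second, make the $C$-module $N = C \oplus C \oplus O$ into a $B$-module by setting
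\[
(o_1, o_2) \cdot (c_1, c_2, o) = (0, 0, c_1 o_1 + c_2 o_2).
\]
Its Hilbert function is $(2, 7, 8)$. Let $N'$ be a graded submodule with Hilbert function $(a_0, a_1, a_2)$. Multiplication by $y + z$ is injective from degree one to degree two, both on $N$ and on $N/O$. Hence $a_2 \ge a_1$. If $a_0 > 0$, then $N'$ contains $O$, and so $a_1 \ge 3$ and $a_2 \ge a_1 + 1$. In either case, we obtain $a_0 + a_1 + a_2 \le \frac{9}{4} a_2$. Place the dual module $N^*$ in degrees one, two, and three. We have shown that each of its quotients $E'$ satisfies $\dim E' \le \frac{9}{4} w$. Filtering by the summands, one sees that the same is true for the quotients of a direct sum of copies of $N^*$. Together with the first step, this gives \eqref{eq:four ninths} for the algebra
\[
A = B \ltimes (N^*)^{\oplus 19},
\]
whose Hilbert function is $(1, 160, 143, 38)$. Thus, $V = A_0 + A_1$ has density at least $\frac{4}{9}$. In particular, $A_1$ generates the maximal ideal of $A$, and so $V$ embeds $X = \Spec A$ into $\PP^{160}$. We have $\deg X = 342$ and $\rho (X) \le \frac{9}{4}$, but
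\[
h_X (2) = 304 < 1 + \tfrac{8}{9} \cdot 341 \le 1 + 2 \cdot \frac{\deg X - 1}{\rho (X)}.
\]
\end{example}


\end{document}
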